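\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}

\title{The de Bruijn--Erd\H os Problem for Hypergraphs:\\
Geometric Partitions and Bounded Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cp(n,r)$ be the least number of proper subsets of $[n]$ that cover every
$r$-set exactly once. Alon, Mellinger, Mubayi and Verstra\"ete conjectured that
$\cp(n,r)=(1+o(1))n^{r/2}$. For $r=2$ and $r=3$ this value is attained by the
hyperplane sections of a point set in a projective space.

We prove that for $r\ge4$ no such construction attains even the conjectured
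exponent. Every partition that is linear over a division ring, or algebraic over
a field, has $\Omega(n^{2r/3})$ cliques. For point sets in $PG(r,p)$ with $p$
prime, there are $\Omega(n^{r-2})$ cliques. We also show that a partition with
$O(n^{r/2})$ cliques has a derived partition of triples that violates the bundle
theorem.

In the other direction, for some index $\lambda=\lambda(r,\varepsilon)$ we
construct $n^{3r/4+\varepsilon}$ proper subsets covering every $r$-set exactly
$\lambda$ times. The conjecture for arbitrary partitions of index one remains
open.
\end{abstract}

\section{Introduction}

By the theorem of de Bruijn and Erd\H os~\cite{EdB}, a linear space on $n$
points with more than one line has at least $n$ lines. This paper concerns the
corresponding question for $r$-sets.

\bigskip

\noindent{\bf Definition.} A {\em clique partition} of ${[n]\choose r}$ is a
family $P$ of proper subsets of $[n]$, called {\em cliques}, each of size at
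least $r$, such that each $r$-set lies in exactly one clique. The smallest
possible value of $|P|$ is denoted by $\cp(n,r)$.

\bigskip

Thus $\cp(n,2)=n$. Hartman, Mullin and Stinson~\cite{HMS} proved that
$\cp(n,3)\sim n^{3/2}$, with inversive planes as the extremal examples. Alon,
Mellinger, Mubayi and Verstra\"ete~\cite{AMMV} proved that
$\cp(n,r)\ge(1-o(1))n^{r/2}$ for each fixed $r$, and proposed that this is the
truth.

\begin{conjecture}[\cite{AMMV}]\label{conj}
If $r\ge2$ is fixed, then $\cp(n,r)\sim n^{r/2}$.
\end{conjecture}

Their evidence is a family of $(1+o(1))n^{r/2}$ sets, the graphs of the
polynomials of degree less than $r$ over a finite field, which covers almost
every $r$-set and none twice. For exact partitions with $r\ge4$ and $n$ large,
we know of no construction better than the {\em near-pencil}. This consists of
one clique of size $n-1$ and ${n-1\choose r-1}$ cliques of size $r$.

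We do not decide Conjecture~\ref{conj}. We show that, for every $r\ge4$, it
fails by a power of $n$ among geometric partitions, the class that contains the
standard examples for $r\le3$. We also show that the near-pencil can be beaten
by a large power of $n$ if a bounded index is allowed.

\subsection{Geometric clique partitions}

\noindent{\bf Definition.} A clique partition of ${[n]\choose r}$ is {\em linear}
if there are vectors $v_1,\dots,v_n$ over a division ring such that
\begin{center}
\begin{tabular}{lp{4in}}
(1) & any $r$ of them are independent, and\\
(2) & $r+1$ of them are dependent if and only if their indices lie in a clique.
\end{tabular}
\end{center}
It is {\em algebraic} if (1) and (2) hold for elements $v_1,\dots,v_n$ of a
field extension, with algebraic independence in place of linear independence. It
is {\em geometric} if it is linear or algebraic.

\bigskip

The field and the dimension may depend on $n$. Near-pencils and Desarguesian
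planes are linear. So is every known finite inversive plane, since each consists
of the plane sections of an ovoid. The polynomial graphs of~\cite{AMMV} are also
hyperplane sections, of the set of vectors $(1,x,\dots,x^{r-1},y)$, but this set
violates (1). For $r=3$ the defect is cured by replacing it with an ovoid. Our
main theorem says that for $r\ge4$ there is no such replacement.

\begin{theorem}\label{geom}
For each $r\ge4$ there is $c>0$ such that every geometric clique partition of
${[n]\choose r}$ has at least $c\,n^{2r/3}$ cliques.
\end{theorem}

In particular, over any field, a spanning set of $n$ points in projective
$r$-space, any $r$ of them independent, spans at least $cn^{2r/3}$ hyperplanes.
For $r=4$, a larger exponent would improve the sphere-packing bound for codes of
redundancy five and distance five by a power; see Section~6.

Over the reals much more follows from the Szemer\'edi--Trotter theorem, as in
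Beck's work~\cite{Beck}, but that theorem is false over finite fields. Our proof
is a count in the style of K\H ov\'ari, S\'os and Tur\'an~\cite{KST}, applied to
one forbidden configuration. Milojevi\'c, Sudakov and Tomon~\cite{MST} earlier
used forbidden configurations, under different hypotheses, to bound
point--hyperplane incidences over all fields.

For prime fields a Szemer\'edi--Trotter theorem was recently proved by
Lewko~\cite{Lewko}, and independently by Miao and Xie~\cite{MX}. Combined with
the sphere-packing bound, it quickly gives an exponent within one of that of the
near-pencil.

\begin{theorem}\label{prime}
Let $r\ge4$ and $j=\lfloor r/2\rfloor$. There is $c=c(r)>0$ such that, for every
prime $p$, every linear clique partition of ${[n]\choose r}$ with vectors in
$\F_p^{r+1}$ has at least $c\,n^{rj/(j+1)}\ge c\,n^{r-2}$ cliques.
\end{theorem}

\subsection{The bundle condition}

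If $P$ is a clique partition of ${[n]\choose r}$ and $|S|=r-t$, then
\[ P_S=\{C\setminus S: S\subset C\in P\} \]
is a clique partition of the $t$-sets of $[n]\setminus S$. We call it a {\em
derived} partition.

Say that a clique partition of triples satisfies the {\em bundle condition} if
the following holds. Whenever $A,A',C,C'$ are disjoint pairs and the sets
\[ A\cup C,\quad A\cup C',\quad A'\cup C,\quad A'\cup C',\quad C\cup C' \]
lie in five different cliques, the set $A\cup A'$ also lies in a clique. This is
a weak form of the bundle theorem, by which Kahn~\cite{Kahn} characterized the
inversive planes that come from ovoids. It holds in linear partitions of
triples, and by the argument of Ingleton and Main~\cite{IM} in algebraic ones.
This local condition is already enough to exclude the order of magnitude in
Conjecture~\ref{conj}.

\begin{theorem}\label{bundle}
Fix $r\ge4$ and $L>0$, and let $n$ be large. Let $P$ be a clique partition of
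${[n]\choose r}$ such that $P_S$ satisfies the bundle condition for every
$(r-3)$-set $S$. Then $|P|>Ln^{r/2}$.
\end{theorem}

\subsection{Partitions of bounded index}

A {\em partition of index $\lambda$} of ${[n]\choose r}$ is a list of proper
subsets of $[n]$, with repetitions allowed, such that every $r$-set lies in
exactly $\lambda$ of them. For fixed $\lambda$, at least $\Omega(n^{r/2})$ sets
are still needed (see Section~6). Dual BCH codes give examples with
$O(n^{\lfloor r/2\rfloor})$ sets~\cite{ABI}, but their index is also of this
order. The designs of Kuperberg, Lovett and Peled~\cite{KLP} have polynomially
large index, and those of Keevash~\cite{Kee}, with fixed block size, have
$\Theta(n^r)$ blocks.

\begin{theorem}\label{index}
For each $r\ge2$ and $\varepsilon>0$ there is a positive integer $\lambda$ such
that, for all large $n$, there is a partition of index $\lambda$ of
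${[n]\choose r}$ with at most $n^{3r/4+\varepsilon}$ sets.
\end{theorem}

This improves on the exponent $r-1$ of the near-pencil for every $r\ge5$.

\subsection{Organization}

Section~2 contains counting lemmas that hold for all clique partitions.
Theorems~\ref{geom} and~\ref{prime} are proved in Section~3, and
Theorem~\ref{bundle} in Section~4. Section~5, which can be read independently,
contains the construction for Theorem~\ref{index}.

\section{Large cliques}

In each of the three lower bounds we show that large cliques cover at most half
of the $r$-sets. The first lemma reduces this to a statement about derived
partitions.

\begin{lemma}\label{reduce}
Let $P$ be a clique partition of ${[n]\choose r}$, and let $2\le t\le r$.

{\rm(a)} If $P$ has a clique of size $K$, then $|P|\ge{K\choose r-1}$.

{\rm(b)} Suppose that, for every $(r-t)$-set $S$, the cliques of $P_S$ of size
at least $k$ cover at most half of the $t$-sets of $[n]\setminus S$. Then
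$|P|\ge\frac12{n\choose r}/{k+r\choose r}$.
\end{lemma}

\proof (a) Let $C$ be the clique and let $x\notin C$. A clique through $x$ meets
$C$ in at most $r-1$ points. So the sets $T\cup\{x\}$ with $T\in{C\choose r-1}$
lie in different cliques.

(b) Averaging over $S$ shows that at least half of all $r$-sets lie in cliques
of size at most $k+r$. \qed

For the rest of this section, $Q$ is a clique partition of the quadruples of an
$m$-set. Its largest clique has size $K$, and $N_k$ is the number of its cliques
of size at least $k$. Two cliques of $Q$ share at most three points.

\begin{lemma}\label{huge}
If $k^2\ge6m$ then $N_k<2m/k$. Consequently
\begin{equation}\label{hugesum}
\sum_{k^2\ge6m}N_k(2k)^4=O(mK^3),
\end{equation}
where $k$ runs over powers of two.
\end{lemma}

\proof If $N_k\ge t=\lceil2m/k\rceil$, then $t$ of these cliques have a union of
size at least
\[ tk-3{t\choose2}>t\Bigl(k-\frac{3m}{k}\Bigr)\ge\frac{tk}{2}\ge m, \]
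which is impossible. Since $N_k=0$ for $k>K$, summing a geometric series gives
(\ref{hugesum}). \qed

To count cliques of intermediate size, we record how the other cliques meet one
of them. Let $H$ be a clique and let $H_0\subseteq H$. For a pair $A$ disjoint
from $H$, define its {\em trace} by
\[ \TT(A)=\Bigl\{T\in{H_0\choose3}: A\cup T\mbox{ lies in a clique}\Bigr\}. \]
The clique containing $A\cup T$ is not $H$, so it meets $H$ exactly in $T$. It
is determined by $A$ and any two points of $T$. Hence {\em two triples of
$\TT(A)$ share at most one point.}

\begin{lemma}\label{traces}
Let $k\ge8$ and $N_k>0$. There are a clique $H$ and a $k$-set $H_0\subseteq H$
such that
\begin{equation}\label{tracebound}
N_k=O\Bigl(\frac{m^3}{k^3}+\frac{m^3}{k^8}\sum_A|\TT(A)|\Bigr),
\end{equation}
where $A$ runs over the pairs disjoint from $H$.
\end{lemma}

\proof Choose a $k$-subset $B_0$ in each clique $B$ of size at least $k$. Let
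$d(T)$ be the number of chosen sets that contain the triple $T$. The mean of
$d(T)$ is $D=N_k{k\choose3}/{m\choose3}$. If $D<2$, then $N_k=O(m^3/k^3)$ and we
are done. Otherwise, by convexity,
\[ \sum_B\sum_{T\subset B_0}(d(T)-1)=\sum_Td(T)(d(T)-1)
   \ge{m\choose3}D(D-1)\ge N_k{k\choose3}\frac D2. \]
So for some clique $H$, with chosen set $H_0$, there are at least
${k\choose3}D/2$ pairs $(T,B)$ with $B\ne H$ and $T\subset H_0\cap B_0$.

For such a pair, $B\cap H=T$. Hence every pair $A\subset B_0\setminus T$ is
disjoint from $H$ and has $T\in\TT(A)$. Since $A\cup T$ determines $B$,
\[ \sum_A|\TT(A)|\ge{k-3\choose2}{k\choose3}\frac D2
   =\Omega\Bigl(\frac{N_kk^8}{m^3}\Bigr), \]
as required. \qed

\section{Geometric clique partitions}

We use the language of matroids, with rank function $\rho$ and closure $\cl$. In
the linear case the flats are all the subspaces of the ambient vector space. In
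the algebraic case we take the ambient field to be algebraically closed and of
finite transcendence degree. The flats are then its algebraically closed
subfields containing the ground field, and $\rho$ is transcendence degree. Both
settings have the following property.

\begin{lemma}[Dress--Lov\'asz~\cite{DL}]\label{DL}
For any flats $U$ and $V$ there is a flat $W\subseteq V$ such that, for every
flat $V'\subseteq V$,
\[ \rho(U\cup V')-\rho(V')=\rho(U\cup V)-\rho(V)
   \quad\Longleftrightarrow\quad W\subseteq V'. \]
\end{lemma}

For vector spaces one simply takes $W=U\cap V$. Thus the cited result is needed
only for algebraic partitions.

\subsection{A forbidden configuration}

Let $Q$ be a geometric clique partition of the quadruples of an $m$-set. We
identify each point with its vector or field element. By (1) and (2), any four
points are independent, a clique has rank $4$, and a clique together with one
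further point has rank $5$.

A {\em fork} is a sequence $(T_1,T_2,T_3)$ of triples such that $T_1$ and $T_2$
have exactly one point in common, and this point is not in $T_3$.

\begin{lemma}\label{fork}
Let $H$ be a clique of $Q$ and let $H_0\subseteq H$. For each fork there is at
most one pair $A$ whose trace contains all three of its triples.
\end{lemma}

\proof Let $T_1\cap T_2=\{e\}$ and $Z=\cl(T_1)\cap\cl(T_2)\cap\cl(T_3)$. Since
any four points are independent, $\cl(T_i)$ contains no point of the $m$-set
outside $T_i$. So $\cl(T_1)\cap\cl(T_2)$ is a proper subflat of $\cl(T_1)$. It
contains $e$, and $\cl(T_3)$ does not. Therefore $\rho(Z)\le1$.

Suppose that $T_1,T_2,T_3\in\TT(A)$. Then $\rho(A\cup T_i)-\rho(T_i)=1$ for each
$i$. By submodularity $\rho(A\cup H)-\rho(H)\le1$, and equality holds because
$A$ is disjoint from $H$. Apply Lemma~\ref{DL} with $U=\cl(A)$ and $V=\cl(H)$.
The resulting flat $W$ lies in each $\cl(T_i)$, and so in $Z$. It also satisfies
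\[ \rho(A\cup W)-\rho(W)=1. \]
Since $\rho(A)=2$, this excludes $\rho(W)=0$. Hence $W=Z$ has rank one and
$\rho(A\cup Z)=2$. In other words, $Z\subseteq\cl(A)$.

Let $A'\ne A$ be a second such pair, so that $Z\subseteq\cl(A)\cap\cl(A')$. A
common point of $A$ and $A'$, if there is one, lies outside $\cl(H)$, and so
outside $Z$. Thus $\cl(A)\cap\cl(A')$ has rank at least $|A\cap A'|+1$. By
submodularity,
\[ \rho(A\cup A')\le4-|A\cap A'|-1<|A\cup A'|. \]
This contradicts the independence of any four points. \qed

We deduce a bound on the number of large cliques. In particular it bounds, over
any field, the number of $k$-rich hyperplanes for $m$ points in projective
$4$-space with no four coplanar. The trivial bound is $O(m^4/k^4)$.

\begin{theorem}\label{rich}
In a geometric clique partition of the quadruples of an $m$-set, for every
$k\ge4$,
\[ N_k=O\Bigl(\frac{m^{13/3}}{k^5}+\frac mk\Bigr), \]
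with an absolute implied constant.
\end{theorem}

\proof If $k<\max\{8,m^{1/3}\}$, the trivial bound suffices. If $k^2\ge6m$, use
Lemma~\ref{huge}. In the remaining range we may assume $N_k>0$. Take $H$ and
$H_0$ from Lemma~\ref{traces}, and put $t_A=|\TT(A)|$.

Suppose that $t_A\ge k$. Let $d_e$ be the number of triples of $\TT(A)$ through
$e\in H_0$. Then $\sum_ed_e=3t_A$. Also $d_e\le k/2$, since the triples through
$e$ are otherwise disjoint. By convexity, the number of forks in $\TT(A)$ is
\[ \sum_ed_e(d_e-1)(t_A-d_e)\ge3t_A\Bigl(\frac{3t_A}{k}-1\Bigr)\frac{t_A}{2}
   \ge\frac{t_A^3}{k}. \]
There are at most $k^8$ forks in $H_0$. So Lemma~\ref{fork} gives
$\sum_{A:\,t_A\ge k}t_A^3\le k^9$. By H\"older's inequality, and because
$k\ge m^{1/3}$,
\[ \sum_At_A\le km^2+(m^2)^{2/3}k^3\le2m^{4/3}k^3. \]
Now (\ref{tracebound}) gives $N_k=O(m^3/k^3+m^{13/3}/k^5)$. Since $k^2<6m$, the
first term is absorbed by the second. \qed

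\subsection{Proof of Theorem~\ref{geom}}

We may assume that $n$ is large. Let $P$ be the partition, and let $\eta>0$ be a
small constant. If some clique has more than $\eta n$ points, then
$|P|=\Omega(n^{r-1})$ by Lemma~\ref{reduce}(a), and we are done. So assume that
there is no such clique.

Let $|S|=r-4$ and $m=n-r+4$. The partition $P_S$ is geometric: factor out the
span of the vectors indexed by $S$, or adjoin the elements indexed by $S$ to the
ground field. Let $k_0$ be the least power of two exceeding $m^{1/3}/\eta$. We
group the cliques of $P_S$ into size classes $[k,2k)$, with $k$ a power of two.
By Theorem~\ref{rich}, the number of quadruples in cliques of size at least
$k_0$ is at most
\[ \sum_{k_0\le k\le\eta n}N_k(2k)^4
   =O\Bigl(\frac{m^{13/3}}{k_0}+m(\eta n)^3\Bigr)=O(\eta m^4). \]
For small enough $\eta$ this is less than $\frac12{m\choose4}$.
Lemma~\ref{reduce}(b) now gives $|P|=\Omega((n/k_0)^r)=\Omega(n^{2r/3})$. \qed

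\subsection{Proof of Theorem~\ref{prime}}

Lewko~\cite[Theorem 1]{Lewko} proved that $m$ points and $N$ lines in the affine
plane over a field of characteristic $p>0$ have at most
\begin{equation}\label{lewko}
3(mN)^{2/3}+m+N+2mN/p
\end{equation}
incidences. The same bound holds in the projective plane, since over a suitable
extension field some affine chart contains all the given points.

As before, assume that $n$ is large and that no clique has more than $\eta n$
points. If $r$ is odd, factor out one of the vectors. In either case we obtain
at least $n-1$ vectors in $\F_p^{2j+1}$, any $2j$ of which are independent.
Their linear combinations with exactly $j$ nonzero coefficients are all
different, so ${n-1\choose j}(p-1)^j\le p^{2j+1}$. Hence
\[ n/p=O(n^{1/(j+1)}). \]

Let $|S|=r-2$ and $m=n-r+2$. Factor out the span of the vectors indexed by $S$.
The other vectors become $m$ distinct points of a projective plane, and the
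cliques of $P_S$ lie on distinct lines. Suppose that $N$ of these cliques have
size at least $k$, where $k\ge4+8n/p$. Then (\ref{lewko}) gives
$3kN/4\le3(mN)^{2/3}+m$, so $N=O(m^2/k^3+m/k)$.

Let $k_0$ be the least power of two exceeding $1/\eta+4+8n/p$. Summing over
powers of two, the cliques of size at least $k_0$ cover
$O(m^2/k_0+\eta mn)=O(\eta m^2)$ pairs. For small $\eta$, Lemma~\ref{reduce}(b)
gives $|P|=\Omega((n/k_0)^r)=\Omega(n^{rj/(j+1)})$. \qed

\section{Proof of Theorem~\ref{bundle}}

We use triangles in place of forks. A {\em triangle} consists of three triples
$T_1,T_2,T_3$ with $T_i\cap T_j=\{e_{ij}\}$ for $i\ne j$, where
$e_{12},e_{13},e_{23}$ are distinct.

\begin{lemma}\label{triangle}
Let $Q$ be a clique partition of quadruples such that $Q_{\{e\}}$ satisfies the
bundle condition for every point $e$. Let $H$ be a clique and let
$H_0\subseteq H$. Then each triangle is contained in $\TT(A)$ for at most one
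pair $A$.
\end{lemma}

\proof Suppose that a triangle lies in the traces of two different pairs $A$ and
$A'$. Let $B_i$ and $B_i'$ be the cliques containing $A\cup T_i$ and
$A'\cup T_i$. Both meet $H$ exactly in $T_i$. So cliques with different
subscripts are different, and none of them is $H$.

If $A$ and $A'$ have a common point, then $B_i=B_i'$ for all $i$. Then $B_1$ and
$B_2$ share the four points of $A\cup A'\cup\{e_{12}\}$, which is impossible. So
$A$ and $A'$ are disjoint. Let $D$ be the clique containing $A\cup A'$.

If $B_i\ne B_i'$ and $B_j\ne B_j'$, then the bundle condition in
$Q_{\{e_{ij}\}}$ applies to the pairs $A$, $A'$, $T_i\setminus\{e_{ij}\}$ and
$T_j\setminus\{e_{ij}\}$. It shows that $e_{ij}\in D$. On the other hand,
$B_i=B_i'$ implies $B_i=D$, and this can happen for at most one $i$.

If it happens, say for $i=1$, then $e_{23}\in D\cap H=T_1$, which is false. If
it does not happen, then $e_{12},e_{13}\in D$. Then $D$ shares four points with
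each of $B_1$ and $B_1'$, so $B_1=D=B_1'$. This is again a contradiction. \qed

We need the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS} in the
following form. For every $\beta>0$ there is $\delta>0$ such that a graph on $k$
vertices with at least $\beta k^2$ edge-disjoint copies of $K_3$ has at least
$\delta k^3$ copies of $K_3$.

Let $P$ be as in Theorem~\ref{bundle}. By Lemma~\ref{reduce}(a), we may again
assume that no clique has more than $\eta n$ points. Fix $\gamma>0$, and let
$Q=P_S$, where $|S|=r-4$ and $m=n-r+4$. We claim that, uniformly in $P$ and $S$,
\begin{equation}\label{claim}
N_k=o(m^2)\qquad\mbox{for }\gamma\sqrt m\le k<\sqrt{6m}.
\end{equation}

Assume $N_k>0$, take $H$ and $H_0$ from Lemma~\ref{traces}, and fix $\beta>0$.
Suppose that $|\TT(A)|\ge\beta k^2$. Then the graph of pairs covered by $\TT(A)$
has at least $\delta k^3$ copies of $K_3$. At most $k^2$ of these are triples of
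$\TT(A)$. Each of the others has its three edges in three different triples, and
these triples form a triangle. Different copies give different triangles. So
$\TT(A)$ contains at least $\delta k^3/2$ triangles when $n$ is large.

There are at most $k^6$ triangles in $H_0$. By Lemma~\ref{triangle}, at most
$2k^3/\delta=o(m^2)$ pairs $A$ have $|\TT(A)|\ge\beta k^2$. Every trace has at
most $k^2$ triples, and $\beta$ was arbitrary. Hence $\sum_A|\TT(A)|=o(k^2m^2)$,
and (\ref{claim}) follows from (\ref{tracebound}).

Only boundedly many powers of two lie in the range of (\ref{claim}). By
(\ref{hugesum}) and (\ref{claim}), the cliques of $Q$ of size at least
$2\gamma\sqrt m$ therefore cover $o(m^4)+O(\eta^3m^4)$ quadruples. For small
$\eta$ and large $n$, Lemma~\ref{reduce}(b) gives
$|P|\ge\frac14(2\gamma)^{-r}n^{r/2}$. This exceeds $Ln^{r/2}$ if $\gamma$ is
small enough. \qed

\section{Proof of Theorem~\ref{index}}

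The construction inflates the points of a small design and fills in its blocks
with transversal designs, as in Wilson's fundamental construction~\cite{Wil}.
Both levels use graphs of polynomials, which go back to Bush~\cite{Bush}.

No suitable exact design is available at the first level. We use instead a
bounded number of random approximate ones, which together cover every $r$-set,
though not equally often. We arrange that in each block the variation is caused
by only boundedly many points. It can then be corrected at the second level, by
the next lemma.

\subsection{Transversal designs with prescribed weights}

Consider a collection of disjoint sets called {\em cells}, some of which are
declared {\em special}. A set of points is a {\em transversal} if it has at most
one point in each cell. Its {\em type} is the set of special cells that it
meets.

\begin{lemma}\label{weights}
For all positive integers $r,\ell,u$ there is a positive integer $\lambda$ with
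the following property. Suppose that there are at most $3k$ cells, each of size
at most $k$, and that at most $u$ of them are special. Let $\Delta$ be a
nonempty family of sets of special cells, closed under taking subsets, and let
$f:\Delta\to\{1,\frac12,\dots,\frac1\ell\}$. Then there is a list of
$O_{r,\ell,u}(k^r)$ transversals such that each transversal $r$-set of type
$\sigma$ lies in exactly $\lambda f(\sigma)$ of them if $\sigma\in\Delta$, and
in none of them otherwise.
\end{lemma}

\proof Put $w=2^u\ell$ and $\lambda=\ell!\,w^u$. Choose a prime $p$ between
$(w+3)k$ and $2(w+3)k$. Give the cells $W$ distinct elements
$\alpha_W\in\F_p$. Give each point $x$ a set $I_x\subset\F_p$, of size $w$ if
its cell is special and of size $1$ otherwise. Do this so that points in the
same cell receive disjoint sets.

For $\tau\in\Delta$ and a polynomial $h$ over $\F_p$ of degree less than $r$,
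let
\[ C(\tau,h)=\bigcup_W\{x\in W: h(\alpha_W)\in I_x\}, \]
where $W$ runs over the non-special cells and the cells in $\tau$. This set is a
transversal. By interpolation, a transversal $r$-set of type $\sigma$ lies in
$C(\tau,h)$ for exactly $w^{|\sigma|}$ polynomials $h$ if $\sigma\subseteq\tau$,
and for none otherwise.

We list each $C(\tau,h)$ exactly $\mu(\tau)$ times, where
\[ \mu(\tau)=\lambda\sum_{\pi\in\Delta,\ \pi\supseteq\tau}
   (-1)^{|\pi\setminus\tau|}f(\pi)\,w^{-|\pi|}. \]
This is an integer by the choice of $\lambda$. It is nonnegative, because
\[ w^{|\tau|}\mu(\tau)/\lambda\ge1/\ell-2^u/w=0. \]
Since $\Delta$ is closed under taking subsets, M\"obius inversion gives
\[ w^{|\sigma|}\sum_{\tau\in\Delta,\ \tau\supseteq\sigma}\mu(\tau)
   =\lambda f(\sigma)\qquad\mbox{for }\sigma\in\Delta, \]
and the sum is empty for $\sigma\notin\Delta$. These are the required
multiplicities. The case $\sigma=\emptyset$ shows that the list has length at
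most $\lambda p^r$. \qed

\subsection{The random pieces}

Put $\delta=\min\{1,\varepsilon/r\}$, $\ell=2r+1$ and $s=\lceil4r/\delta\rceil$.
From now on, implied constants depend only on $r$ and $\varepsilon$. Let
$k=\lceil n^{1/4}\rceil$, and let $q$ be a prime with
$k^{2+\delta}\le q\le2k^{2+\delta}$.

\medskip

\noindent{\bf Construction.} Let $Y$ be a set of size $kq$, and let
$X=Y\times[k]$. Then $|X|\ge n$. The sets $\{y\}\times[k]$ are called {\em
fibres}. A {\em label} is an element of the disjoint union $\Lambda=Y\cup X$.

A point $(y,v)$ of a set $T\subseteq X$ is {\em low} in $T$ if $T$ contains a
point $(y,v')$ with $v'>v$. Define
\[ \phi(T)=\{y\in Y: T\mbox{ meets the fibre of }y\}\cup
   \{\mbox{low points of }T\}\subseteq\Lambda. \]
Then $|\phi(T)|=|T|$, and $T'\subseteq T$ implies $\phi(T')\subseteq\phi(T)$.

For each $i\in[\ell]$ and each label $z$, choose $a_i(z),b_i(z)\in\F_q$
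independently and uniformly. For $i\in[\ell]$ and a polynomial $g$ over $\F_q$
of degree less than $r$, the {\em piece} $(i,g)$ has the label set
\[ \Lambda_{i,g}=\{z\in\Lambda: g(a_i(z))=b_i(z)\}. \]
The {\em base} of the piece is $B=\Lambda_{i,g}\cap Y$. Its {\em marked points}
are the elements of $M=\Lambda_{i,g}\cap(B\times[k])$.

Two different labels $z,z'$ {\em clash} if $a_j(z)=a_j(z')$ for some
$j\in[\ell]$. For $T\subseteq X$, let $\nu(T)$ be the number of $j\in[\ell]$ for
which $a_j$ is injective on $\phi(T)$.

\begin{lemma}\label{random}
For large $n$, the choices can be made so that

{\rm(a)} $\nu(T)\ge1$ for every $r$-set $T\subseteq X$, and

{\rm(b)} in every piece, $|B|\le2k$, $|M|\le s$, and at most $(\ell+1)s$ labels
of $B\cup M$ clash with another label of $B\cup M$.
\end{lemma}

\proof There are at most $|X|^r\le q^{2r}$ sets $T$ in (a). Each has $\nu(T)=0$
with probability at most $(r^2/q)^{2r+1}$. So (a) fails with probability
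$O(1/q)$.

Fix a piece $(i,g)$. The events $z\in\Lambda_{i,g}$ are independent and have
probability $1/q$. They are also jointly independent of all the values
$a_j(z)$. By Chernoff's bound, $|B|>2k$ with probability at most $e^{-k/3}$.

At most $(kq)^t(sk)^s$ of the $s$-subsets of $X$ meet exactly $t$ fibres, and
each of these lies in $M$ with probability $q^{-t-s}$. Hence
\[ \Pr(|M|\ge s)\le\sum_{t=1}^sk^t(sk/q)^s=O(k^{-\delta s}). \]

Now condition on $B$ and $M$, with $|B\cup M|\le3k$, and order the labels of
$B\cup M$. Given the values $a_j$ of the earlier labels, a label clashes with an
earlier one with probability at most $3\ell k/q$. So the probability that at
least $s$ labels clash with earlier ones is at most
$(3k)^s(3\ell k/q)^s=O(k^{-\delta s})$.

Suppose that fewer than $s$ labels clash with earlier ones. Any other clashing
label is, for some $j$, the first member of a level set of $a_j$ in $B\cup M$
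that contains one of those labels. So there are at most $(\ell+1)s$ clashing
labels in all.

Thus (b) fails for a given piece with probability $O(k^{-4r})$. There are
$\ell q^r=O(k^{3r})$ pieces, so the lemma follows from the union bound. \qed

\subsection{Filling in the pieces}

Fix choices as in Lemma~\ref{random}. Say that $T\subseteq X$ {\em belongs} to
the piece $(i,g)$ if $\phi(T)\subseteq\Lambda_{i,g}$ and $a_i$ is injective on
$\phi(T)$. The first condition says that $T\subseteq B\times[k]$ and that every
low point of $T$ is marked. If $T$ belongs to a piece, then so do its subsets.
By interpolation,
\begin{equation}\label{belong}
\mbox{every $r$-set $T\subseteq X$ belongs to exactly $\nu(T)$ pieces.}
\end{equation}

Fix a piece. We divide $B\times[k]$ into cells. Call $y\in B$ {\em exceptional}
if its fibre contains a marked point, or if $y$ clashes with a label of
$B\cup M$. The fibre of each non-exceptional $y$ is a single cell, which is not
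special. The fibre of each exceptional $y$ is divided into special cells. These
are its marked points, taken as singletons, and its maximal intervals of
unmarked points. By Lemma~\ref{random}(b), there are at most $u=(\ell+4)s$
special cells, and at most $2k+u\le3k$ cells in all.

If $T$ has two points in one cell, then the lower one is low and unmarked. So
only transversals belong to the piece. We claim that, for a transversal $T$, its
type $\sigma$ determines whether it belongs to the piece and, if it does, the
value of $\nu(T)$.

Indeed, all low points of $T$ lie in special cells. Since cells are intervals,
$\sigma$ determines which cells contain them. In particular, $\sigma$ determines
whether they are all marked. If they are, then $\phi(T)\subseteq B\cup M$, and
$\sigma$ determines $\phi(T)$ apart from non-exceptional elements of $B$. These
elements clash with no label of $B\cup M$, so they have no effect on the
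injectivity of any $a_j$. This proves the claim.

Let $\Delta$ be the family of types of the transversals that belong to the
piece. It contains $\emptyset$ and is closed under taking subsets. Put
$f(\sigma)=1/\nu(T)$, where $T$ is any such transversal of type $\sigma$. Here
$1\le\nu(T)\le\ell$, because $a_i$ is injective on $\phi(T)$.
Lemma~\ref{weights} gives a list of $O(k^r)$ sets, each of size at most $3k$. It
covers an $r$-set $T\subseteq X$ exactly $\lambda/\nu(T)$ times if $T$ belongs
to the piece, and does not cover $T$ otherwise. The number $\lambda$ depends
only on $r$ and $\varepsilon$, and is the same for all pieces.

Combine the lists of all the pieces. By (\ref{belong}) and
Lemma~\ref{random}(a), every $r$-subset of $X$ is covered exactly $\lambda$
times. Finally, intersect all the sets with a fixed $n$-subset of $X$. The
resulting sets are proper, since $3k<n$. Their number is
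\[ O(q^rk^r)=O(n^{(3+\delta)r/4}), \]
which is at most $n^{3r/4+\varepsilon}$ for large $n$. \qed

\section{Concluding remarks}

$\bullet$ {\bf Almost MDS codes.} A set of $n$ points in $PG(4,q)$ with no four
coplanar is called a {\em track}. Tracks correspond to linear codes of
redundancy five and distance at least five; see de Boer~\cite{dB}. A spanning
track gives a linear clique partition of ${[n]\choose4}$ with $O(q^4)$ cliques.
So Theorem~\ref{geom} implies $n=O(q^{3/2})$, which is the order of the
sphere-packing bound. Any exponent larger than $8/3$ would improve that bound by
a power of $q$. Conversely, tracks of size $q^{4/3+\varepsilon}$ would beat the
near-pencil by a power of $n$. It would be interesting to know whether
Theorem~\ref{prime} holds over all fields. For $r=4$ and $r=5$ it does, since
its exponent is then $2r/3$.

\medskip

\noindent$\bullet$ {\bf The lower bound for bounded index.} Consider a partition
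of index $\lambda$ with $N$ sets, each of size at least $r$. By the nonuniform
Fisher inequality, every $(r-2)$-set lies in at least $n-r+2$ of them. Hence
$\sum_C|C|^{r-2}=\Omega(n^{r-1})$, while $\sum_C|C|^r=O(\lambda n^r)$. H\"older's
inequality gives $N=\Omega(\lambda^{1-r/2}n^{r/2})$. So the infimum of the
exponents attainable with bounded index lies between $r/2$ and $3r/4$. By
Theorem~\ref{index}, a proof that $\cp(n,r)\ge n^{3r/4+\varepsilon}$ would have
to use the fact that the index is one, and not merely that it is bounded.

\medskip

\noindent$\bullet$ {\bf Arbitrary partitions.} The proof of Theorem~\ref{geom}
uses geometry only in Lemma~\ref{fork}. So every clique partition with
$o(n^{2r/3})$ cliques has a derived partition of quadruples in which two traces
share a fork. This is a configuration on at most $r+8$ points that cannot be
realized over any field. In view of this and Theorem~\ref{bundle}, we expect
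Conjecture~\ref{conj} to be false for every $r\ge4$. We do not know whether
$\cp(n,4)/n^2\to\infty$, nor whether $\cp(n,4)=o(n^3)$.

\end{document}
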